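\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}{Question}

\title[Maximal independent sets and a large continuum]{Definable maximal independent sets in hypergraphs with arbitrarily large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

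\begin{abstract}
For every cardinal $\kappa$ of uncountable cofinality in $L$, we find a cardinal preserving extension of $L$ in which $\mathfrak r=\mathfrak u=\mathfrak i=\mathfrak c=\kappa$ and every analytic hypergraph on a Polish space has a $\mathbf\Delta^1_2$ maximal independent set. Schilhan obtained this for $\kappa=\omega_2$. In particular, a $\Delta^1_2$ Hamel basis, a $\Delta^1_2$ ultrafilter and a $\Pi^1_1$ maximal independent family put no bound on these cardinals. The forcing is a new kind of product, indexed by a Noetherian space. We also prove in ZFC that if all analytic hypergraphs have $\mathbf\Delta^1_2$ maximal independent sets, then $\mathfrak d=\omega_1$. This answers Schilhan's question about Miller forcing in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Zorn's Lemma supplies Hamel bases, Vitali sets, ultrafilters and many other maximal sets of reals, but it does not define any of them. In the constructible universe $L$, G\"odel's well-order gives them $\Delta^1_2$ definitions, and coding sometimes lowers this to $\Pi^1_1$ \cite{Miller}. One would like to know how far the universe can be from $L$ while such definitions survive. The following notion covers all these examples at once.

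\begin{definition}
A \emph{hypergraph} on a set $Z$ is a family $E$ of non-empty finite subsets of $Z$, called edges. A set $Y\subseteq Z$ is \emph{$E$-independent} if it includes no edge. We say that $Y$ \emph{decides} $z\in Z$ if $z\in Y$ or $Y\cup\{z\}$ is not $E$-independent.
\end{definition}

Thus an independent set is maximal exactly when it decides every point. If $Z$ is Polish, then so is $[Z]^{<\omega}$, and we may speak of analytic hypergraphs. Our main result is the following.

\begin{thm}\label{thm:main}
Assume $V=L$ and let $\kappa$ be a cardinal of uncountable cofinality. There is a proper, $\omega^\omega$-bounding, $\omega_2$-cc poset which forces that $\mathfrak r=\mathfrak c=\kappa$ and that every analytic hypergraph on a Polish space has a $\mathbf\Delta^1_2$ maximal independent set.
\end{thm}

Here $\mathfrak r$ is the least size of a family of infinite subsets of $\omega$ that no single set splits. By K\"onig's theorem, the restriction on $\kappa$ is necessary.

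Schilhan \cite[Theorem 1.2]{Sch} obtained $\mathbf\Delta^1_2$ maximal independent sets for all analytic hypergraphs in countable support iterations of Sacks or splitting forcing over $L$. He built on the results for graphs of Schrittesser and T\"ornquist \cite{ST} and Schrittesser \cite{Schr}, and later treated projective hypergraphs in models without choice \cite{Sch2}. These iterations give $\mathfrak c\le\omega_2$. The usual way to add more Sacks reals is the countable support product, but there the conclusion fails: eventual equality on $(2^\omega)^\omega$ has no definable transversal \cite[Section 6]{Sch}. A larger continuum was known to be compatible with particular definable families, such as $\Pi^1_1$ mad families \cite{BK}, or $\Pi^1_1$ maximal independent families together with $\mathfrak i=\omega_1$ \cite{BFK}. We know of no earlier model of $\mathfrak c>\omega_2$ even with a $\Delta^1_2$ Hamel basis.

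Hamel bases, non-principal ultrafilters on $\omega$ and maximal independent families of subsets of $\omega$ are the maximal independent sets of three lightface Borel hypergraphs. The edges are, respectively, the finite sets that are linearly dependent over the rationals, that have finite intersection, or that have a finite Boolean combination. The ultrafilter number $\mathfrak u$ and the independence number $\mathfrak i$ both lie between $\mathfrak r$ and $\mathfrak c$ (see \cite{Blass}). We obtain the following extension of \cite[Theorem 1.3]{Sch}, which is the case $\kappa=\omega_2$.

\begin{thm}\label{thm:app}
For every $\kappa$ of uncountable cofinality in $L$, there is a cardinal preserving extension of $L$ with $\mathfrak r=\mathfrak u=\mathfrak i=\mathfrak c=\kappa$ in which there are a $\Delta^1_2$ Hamel basis, a $\Delta^1_2$ ultrafilter and a $\Pi^1_1$ maximal independent family.
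\end{thm}

In our models the dominating number $\mathfrak d$ is $\omega_1$. This cannot be avoided.

\begin{thm}\label{thm:d}
(ZFC) There is an analytic hypergraph on $[\omega]^\omega$, with edges of size three, none of whose maximal independent sets is a union of fewer than $\mathfrak d$ analytic sets. If it has a $\mathbf\Sigma^1_2$ maximal independent set, then $\mathfrak d=\omega_1$.
\end{thm}

In particular, Schilhan's theorem fails in the Miller model, which answers \cite[Question 1]{Sch}.

The countable support product fails because the tails of a sequence of generic reals have strictly decreasing degrees of constructibility. We index the product by a Noetherian space and admit conditions in which a set of coordinates determines every coordinate in its closure. The closures of the tails of a sequence stabilize, so the obstruction disappears. Closed sets still behave like sets of coordinates in a product, and this gives the chain condition.

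The overall plan is that of \cite{Sch}: prove a dichotomy for generic tuples, find conditions all of whose tuples are generic, and run a recursion in $L$. The use of generic continuous functions also comes from there. Our fusion is modelled on Kanovei's splitting systems for generalized Sacks iterations \cite{Kan}. The new ingredients are the forcing, the spaces that index it, and a dichotomy for arbitrary Noetherian spaces, proved by a maximality argument that needs no partition theorem.

Section 2 defines the forcing and constructs the spaces. Section 3 proves the dichotomy, Main Lemma~\ref{lem:main}, and involves no forcing. Section 4 contains the fusion argument and joins the two previous sections. The three theorems are proved in Section 5, and Section 6 lists some questions.

\section{Tree forcing over a Noetherian space}

We use the following terminology.
\begin{enumerate}[(a)]
\item A space is \emph{Noetherian} if it has no infinite strictly decreasing sequence of closed sets. A closed set is \emph{irreducible} if every finite cover of it by closed sets has a member that includes it. In a Noetherian space, each closed set is a finite union of irreducible ones.
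\item A non-empty space is \emph{admissible} if it is Noetherian and $T_1$ and each of its countable subspaces has only countably many closed sets.
\item A \emph{lattice} on a space $M$ is a finite family of closed sets that contains $\emptyset$ and $M$ and is closed under unions and intersections.
\item For $x,y\in(2^\omega)^M$ and $a\subseteq M$, we write $x\equiv_a y$ if $x\res a=y\res a$. For $K\subseteq(2^\omega)^M$ we put $K\res a=\{x\res a:x\in K\}$ and $K(i)=\{x(i):x\in K\}$.
\item Given a lattice $\Gamma$, the set $K$ is \emph{$\Gamma$-exact} if for all $a,b\in\Gamma$ and $x,y\in K$ with $x\equiv_{a\cap b}y$, there is $z\in K$ with $z\equiv_a x$ and $z\equiv_b y$. By induction, finitely many pairwise compatible $y_j\in K\res a_j$, with $a_j\in\Gamma$, then have a common extension in $K$.
\item A set $B\subseteq2^\omega$ is \emph{$m$-fat} if for all $l\ge m$ and $\varepsilon<2$ there is $y\in B$ with $y(l)=\varepsilon$. It is \emph{fat} if it is $m$-fat for some $m$.
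\item We identify trees with their sets of branches. \emph{Sacks forcing} $\mathbb S$ consists of the non-empty perfect subsets of $2^\omega$. Shelah's \emph{splitting forcing} $\SP$ consists of the non-empty compact sets all of whose non-empty relatively open subsets are fat (see \cite[Section 4.1]{Sch}).
\end{enumerate}

Fix $\QQ\in\{\mathbb S,\SP\}$. It is closed under finite unions and under non-empty relatively clopen subsets.

\begin{definition}
For a countable admissible space $M$, let $\PP_M$ consist of the non-empty compact $K\subseteq(2^\omega)^M$ such that
\begin{enumerate}[(P1)]
\item for each closed $a$, the projection $K\to K\res a$ is open,
\item for each lattice $\Gamma$, the $\Gamma$-exact clopen subsets of $K$ form a base of $K$,
\item $K(i)\in\QQ$ for each $i\in M$.
\end{enumerate}
For an arbitrary admissible space $X$, let $\PP_X$ consist of the sets $K\times(2^\omega)^{X\setminus M}$, where $M$ is a countable subspace and $K\in\PP_M$. We call $M$ a \emph{support} of this condition. The order is inclusion.
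\end{definition}

Three facts are immediate from the definition. A non-empty clopen subset of a condition is a condition. If $K\in\PP_M$ and $a\neq\emptyset$ is closed in $M$, then $K\res a\in\PP_a$. Finally, every countable superset of a support is a support; for (P2), multiply exact sets by basic clopen boxes. We identify a condition with its restriction to a support when convenient.

A generic filter determines a point $\dot x\in(2^\omega)^X$ that lies in the reinterpretation of each of its members. If $X$ is finite, then products are dense in $\PP_X$ by (P2), so $\PP_X$ is equivalent to $\QQ^{|X|}$.

Suppose that $c\subseteq M$ is closed and $W\res c\subseteq K\res c$. We write
\[K\wedge_c W=\{x\in K:x\res c\in W\res c\}.\]

\begin{lemma}\label{lem:pull}
Let $M$ be countable and admissible, and let $K^*=K\wedge_cW$.
\begin{enumerate}[(i)]
\item If $K,W$ are non-empty and $\Gamma$-exact and $c\in\Gamma$, then $K^*$ is $\Gamma$-exact, and for $a\in\Gamma$,
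\begin{equation}\label{eq:pull}
K^*\res a=\{y\in K\res a: y\res(a\cap c)\in W\res(a\cap c)\}.
\end{equation}
\item If $K,W\in\PP_M$, then $K^*\in\PP_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion from left to right in \eqref{eq:pull} is clear. Conversely, let $x\in K$ and $w\in W$ agree on $a\cap c$. As $w\res c\in K\res c$, there is $z\in K$ with $z\equiv_ax$ and $z\equiv_cw$, and then $z\in K^*$.

Now let $x,y\in K^*$ agree on $a\cap b$. Take $z\in K$ with $z\equiv_ax$ and $z\equiv_by$. Exactness of $W$, applied to $a\cap c$ and $b\cap c$, shows that $z\res((a\cup b)\cap c)$ extends to a point of $W$. By \eqref{eq:pull}, $z\res(a\cup b)$ extends to a point of $K^*$.

(ii) Let $x\in K^*$ and let $\Gamma\ni c$ be a lattice. Take an arbitrarily small $\Gamma$-exact clopen neighbourhood $U$ of $x$ in $K$, and take $w\in W$ with $w\equiv_cx$. Since $U\res c$ is open in $K\res c$, there is a $\Gamma$-exact clopen neighbourhood $U'$ of $w$ in $W$ with $U'\res c\subseteq U\res c$. Then $U^*=U\wedge_cU'$ is a clopen neighbourhood of $x$ in $K^*$, and it is $\Gamma$-exact by (i). This gives (P2).

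For $a\in\Gamma$, formula \eqref{eq:pull} for $U^*$ and (P1) for $K$ and $W$ show that $U^*\res a$ is open in $K^*\res a$. This gives (P1). If $\{i\}\in\Gamma$, then $U^*(i)$ equals $U(i)$ or $U'(i)$. As $K^*$ is a finite union of such sets $U^*$, we get (P3).
\end{proof}

We next need large admissible spaces. A \emph{cofinal Kurepa family} on $\kappa$ is a family $\mathcal K\subseteq[\kappa]^\omega$ such that, for each countable $M\subseteq\kappa$, some member of $\mathcal K$ includes $M$, and $\{A\cap M:A\in\mathcal K\}$ is countable.

\begin{fact}[{Todorcevic \cite[Section 7.6]{Tod}; see also \cite[Theorem 2.2]{Brian}}]
If $\square_\lambda$ holds for all uncountable cardinals $\lambda$ of countable cofinality, then every infinite cardinal carries a cofinal Kurepa family. In particular, this is so in $L$.
\end{fact}

The choice of representatives in the next proof is a familiar device from the construction of infinitary J\'onsson algebras \cite{EH,GP}.

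\begin{lemma}\label{lem:space}
Assume CH, and let $\kappa\ge\omega_2$ carry a cofinal Kurepa family $\mathcal K$. There is an admissible space $X$ on $\kappa$ such that countable sets have closures of size at most $\omega_1$ and $\PP_X$ is $\omega_2$-cc.
\end{lemma}

\begin{proof}
Call $z,z'\in\kappa^\omega$ equivalent if there are $k,l$ with $z(k+n)=z'(l+n)$ for all $n$. Choose a representative from each class, and let $z^*$ be the one equivalent to $z$. Choose $g(z)\in\mathcal K$ including $\ran z\cup\ran z^*$. Call $Y\subseteq\kappa$ \emph{$g$-closed} if $g(z)\subseteq Y$ for all $z\in Y^\omega$.

There is no strictly decreasing sequence $\langle Y_n:n\in\omega\rangle$ of $g$-closed sets. Otherwise, pick $z(n)\in Y_n\setminus Y_{n+1}$ and find $k$ with $z(k)\in\ran z^*$. The tail $z'=\langle z(k+1+n):n\in\omega\rangle$ lies in $Y_{k+1}^\omega$ and has the same representative. So $z(k)\in g(z')\subseteq Y_{k+1}$, a contradiction.

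Let $\mathcal H$ consist of the $g$-closed sets and the singletons. It is well-founded under inclusion and closed under finite intersections. The closed sets of $X$ will be the finite unions of members of $\mathcal H$. The property that there is no infinite descending sequence of such unions below a given set is preserved by finite unions. It holds for each $Y\in\mathcal H$ by induction, since any of these unions that is properly included in $Y$ is a finite union of members of $\mathcal H$ properly included in $Y$. As $\kappa\in\mathcal H$, we have defined a Noetherian $T_1$ topology.

If $M$ is countable, $Y$ is $g$-closed and $z$ enumerates $M\cap Y$, then $M\cap Y=M\cap g(z)$. So $M$ has only countably many closed subsets. By CH, each countable set lies in a $g$-closed set of size at most $\omega_1$.

Let $\mathcal A\subseteq\PP_X$ be a maximal antichain. Take $N\prec H(\theta)$ of size $\omega_1$, closed under countable sequences and containing $g,X,\mathcal A$. Then $Y=N\cap\kappa$ is $g$-closed. Let $K\in\PP_X$ have a support $M$ that meets $Y$. The condition $K_Y$ given by $K\res(M\cap Y)$ belongs to $N$. So there are $K'\in\mathcal A\cap N$ and $W\in\PP_X\cap N$ with $W\subseteq K'\cap K_Y$. The condition $W$ has a support inside $Y$, and we may enlarge $M$ to include it. Then $K\wedge_{M\cap Y}W$ is a common extension of $K$ and $K'$. Hence $\mathcal A\cap N$ is predense, and $\mathcal A\subseteq N$.
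\end{proof}

\section{The Main Lemma}

Throughout this section, $M$ is a non-empty Noetherian space and $\Lambda$ is its family of closed sets. We do not assume that $M$ is $T_1$.

\subsection{Configurations}

A configuration records on which coordinates finitely many points agree.

\begin{definition}
A \emph{configuration} is a finite set $F$ with a map $\delta\colon F^2\to\Lambda$ such that, for each $i\in M$, the relation $u\sim_iw\iff i\in\delta(u,w)$ is an equivalence relation on $F$. Subsets of $F$ carry the induced structure. We say that $F$ is \emph{over $c$} if all values of $\delta$ include $c$.

A \emph{dependence class} is a class $\D$ of non-empty configurations such that $F'\in\D$ whenever there is a $\delta$-preserving surjection from a member of $\D$ onto $F'$.
\end{definition}

We allow $\delta(u,w)=M$ for $u\ne w$. A \emph{homomorphism} is a map $h\colon\Lambda\to\Lambda$ with $h(M)=M$ and $h(a\cap b)=h(a)\cap h(b)$. For a configuration $F$, the pair $hF=(F,h\circ\delta)$ is again a configuration.

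\begin{definition}
A \emph{template} is a configuration $N$ with a distinguished element $0$ and homomorphisms $h_j$, for $j\in N$, such that $h_0$ is the identity and
\[h_j(a)\cap\delta(j,l)=h_l(a)\cap\delta(j,l)\qquad(j,l\in N,\ a\in\Lambda).\]
For a configuration $F$, let $F\otimes N$ be the set $F\times N$ with
\[\delta((u,j),(w,l))=\delta(j,l)\cap h_j(\delta(u,w)).\]
Let $F\otimes N^-$ be its subset $F\times(N\setminus\{0\})$. The template \emph{blocks} $\D$ if $N\in\D$ but $F\otimes N^-\notin\D$ for every configuration $F$.
\end{definition}

The first displayed condition says that whether $i\in h_j(a)$ depends only on the $\sim_i$-class of $j$. It follows that $F\otimes N$ is a configuration.

One should think of a template as attaching companions to every point. If two points agree on $a$, then their $j$-th companions agree on $h_j(a)$. Blocking means that each point is dependent together with its companions, while all the companions together are independent.

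\subsection{Blocking a dependence class}

We build templates by repeating a simple step.

A \emph{scheme} is a pair $A=(h,k)$, where $h$ is a homomorphism, $k\in\Lambda$, and $h(a)\cap k=a\cap k$ for all $a\in\Lambda$. Given a configuration $G$ and $J\subseteq G$, let $A(G,J)$ be the set $G$ with the map
\[
(u,w)\mapsto\begin{cases}\delta(u,w)&\text{if }u,w\notin J,\\ h(\delta(u,w))&\text{if }u,w\in J,\\ \delta(u,w)\cap k&\text{otherwise.}\end{cases}
\]
This is a configuration. For $i\in k$ the relation $\sim_i$ is unchanged, and for $i\notin k$ it is the disjoint union of the relations of $G\setminus J$ and $hJ$. Put
\[\D/A=\{G\setminus J: J\subseteq G\text{ and }A(G,J)\in\D\}.\]
We call $A$ \emph{free for $\D$} if $hF\notin\D$ for all $F$.

\begin{lemma}\label{lem:subst}
If $A$ is free for the dependence class $\D$, then $\D/A$ is a dependence class including $\D$. If some template blocks $\D/A$, then some template blocks $\D$.
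\end{lemma}

\begin{proof}
Taking $J=\emptyset$ gives $\D\subseteq\D/A$. Since $A(J,J)=hJ$, the empty configuration is not in $\D/A$. A $\delta$-preserving surjection on $G\setminus J$ identifies $u,w$ only if $\delta(u,w)=M$. So it extends, by the identity on $J$, to such a surjection on $G$ and on $A(G,J)$. Thus $\D/A$ is a dependence class.

Let $N$ block $\D/A$, and write $N=G\setminus J$ with $A(G,J)\in\D$. For $j\in J$ put $h_j(M)=M$ and
\[h_j(a)=\bigcup_{l\in N}\bigl(\delta(j,l)\cap h_l(a)\bigr)\quad\text{for }a\ne M.\]
These sets are closed. If $j\sim_il$ for some $l\in N$, then $i\in h_j(a)$ iff $i\in h_l(a)$. Otherwise, $i\in h_j(a)$ iff $a=M$. It follows that each $h_j$ is a homomorphism and that $G$ is now a template.

Equip $N'=A(G,J)$ with the maps $h'_j=h_j$ for $j\in N$ and $h'_j=h\circ h_j$ for $j\in J$. This is also a template. For $j,l\in J$, apply $h$ to the template condition for $G$. For $j\in N$ and $l\in J$, intersect that condition with $k$. Comparing the definitions in the same cases gives
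\[F\otimes N'=A(F\otimes G,F\times J),\quad\text{and hence}\quad F\otimes(N')^-=A(F\otimes G^-,F\times J).\]
If the last configuration were in $\D$, then $F\otimes N^-$ would be in $\D/A$. So it is not in $\D$. As $N'\in\D$, the template $N'$ blocks $\D$.
\end{proof}

\begin{prop}\label{prop:block}
Every non-empty dependence class is blocked by a template.
\end{prop}

\begin{proof}
Suppose not. A template that blocks the union of a chain of dependence classes blocks some member of the chain. Up to isomorphism, the configurations form a set. So Zorn's Lemma gives a maximal non-empty dependence class $\D$ that no template blocks. By Lemma~\ref{lem:subst},
\begin{equation}\label{eq:sat}
\D/A=\D\quad\text{whenever $A$ is free for $\D$.}
\end{equation}

\begin{claim}
Let $c\in\Lambda$, and let $A=(h,k)$ be a scheme such that
\begin{enumerate}[(i)]
\item $c\subseteq k$, and $h(a)\subseteq k$ whenever $c\not\subseteq a$,
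\item $hF\notin\D$ for every $F$ over $c$.
\end{enumerate}
Then $A$ is free for $\D$.
\end{claim}

\begin{proof}
We use induction on $c$, for all schemes simultaneously. The case $c=\emptyset$ is trivial. Otherwise, write $c=c'\cup e$, where $c'$ is closed, $e$ is irreducible and $e\not\subseteq c'$. Clause (i) remains true for $c'$. By induction, it suffices to prove (ii) for $c'$.

Let $F$ over $c'$ have least size such that $hF\in\D$. By (ii), the equivalence relation $c\subseteq\delta(u,w)$ has at least two classes. Let $J$ be one of them, and put
\[k'=c'\cup\bigcup_{u\in J,\ w\in F\setminus J}(\delta(u,w)\cap k),\qquad b=c\cap k'.\]
Then $k'\subseteq k$. Each $\delta(u,w)$ in this union includes $c'$ but not $c$, so it does not include $e$. Since $e$ is irreducible, $e\not\subseteq k'$. Therefore $b\subsetneq c$. Define
\[h'(a)=\begin{cases}h(a\cup c)&\text{if }b\subseteq a,\\ a\cap k'&\text{otherwise.}\end{cases}\]

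We check that $A'=(h',k')$ is a scheme. If $b\subseteq a$, then $h'(a)\cap k'=(a\cup c)\cap k'=a\cap k'$, and otherwise this equality is trivial. If $b\subseteq a$ and $b\not\subseteq a'$, it gives
\[h'(a)\cap h'(a')=a\cap a'\cap k'=h'(a\cap a').\]
If both sets include $b$, or neither does, preservation of their intersection is clear.

The scheme $A'$ satisfies (i) for $b$. It also satisfies (ii) for $b$. Indeed, if $(H,\delta)$ is over $b$, then $(H,\delta\cup c)$ is a configuration over $c$, and $h'H=h(H,\delta\cup c)$. By induction, $A'$ is free for $\D$.

Let $G=A(F,F\setminus J)$. We claim that $A'(G,J)=hF$. On $F\setminus J$, both have the map $h\circ\delta$. On $J$, we have $h'\circ\delta=h\circ\delta$ because $J$ is over $c$. Finally, let $u\in J$ and $w\notin J$. The value in $A'(G,J)$ is $\delta(u,w)\cap k\cap k'=\delta(u,w)\cap k$, and this is $h(\delta(u,w))$ by (i).

Thus $h(F\setminus J)=G\setminus J\in\D/A'$. By \eqref{eq:sat}, $h(F\setminus J)\in\D$, contrary to the minimality of $F$.
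\end{proof}

The one-point configuration is not in $\D$, since otherwise the one-point template would block $\D$. Hence no configuration over $M$ is in $\D$. The claim, applied with $c=k=M$ and $h$ the identity, now says that $\D$ is empty. This is a contradiction.
\end{proof}

\subsection{Generic tuples}

Assume now that $M$ and $\Lambda$ are countable, and put $C=(2^\omega)^M$. For $K\subseteq C$ and a configuration $F$, let
\[K^F=\{\langle x_u:u\in F\rangle: x_u\in K\text{ and }x_u\equiv_{\delta(u,w)}x_w\text{ for all }u,w\in F\}.\]
The space $C^F$ is a product of copies of $2^\omega$, one for each $i\in M$ and each $\sim_i$-class of $F$. Restriction to a subset of $F$ is a coordinate projection. There are only countably many configurations up to isomorphism.

\begin{mainlemma}\label{lem:main}
Let $E$ be an analytic hypergraph on a Polish space $Z$, and let $f\colon C\to Z$ be continuous. There are $n\in\omega$ and continuous $\phi_0,\dots,\phi_{n-1}\colon C\to Z$ such that
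\begin{enumerate}[(1)]
\item for every configuration $F$ and comeager many $\bar x\in C^F$, the set $\{\phi_j(x_u):j<n,\ u\in F\}$ is $E$-independent,
\item for non-meager many $x\in C$, the set $\{\phi_j(x):j<n\}$ decides $f(x)$.
\end{enumerate}
\end{mainlemma}

\begin{proof}
Let $\D$ consist of those $F$ for which the analytic set
\[\{\bar x\in C^F:\{f(x_u):u\in F\}\text{ is not $E$-independent}\}\]
is non-meager. This is a dependence class. If it is empty, take $n=1$ and $\phi_0=f$. Otherwise, let $N$ be a template that blocks it.

Let $I$ be the set of pairs $\iota=(i,[j]_i)$, where $[j]_i$ is a $\sim_i$-class of $N$ not containing $0$. The closed sets $a$ with $i\in h_j(a)$ include $M$ and are closed under finite intersections. Since $M$ is Noetherian, there is a least one, $s_\iota$. Thus $i\in h_j(a)$ iff $s_\iota\subseteq a$.

Let $\mathcal X$ be the Polish space of sequences $\chi=\langle\chi_\iota:\iota\in I\rangle$ of continuous maps $\chi_\iota\colon(2^\omega)^{s_\iota}\to2^\omega$, with the uniform topology on each factor. For $j\in N$ define $\psi^\chi_j\colon C\to C$ by
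\[\psi_j^\chi(x)(i)=\begin{cases}x(i)&\text{if }j\sim_i0,\\ \chi_\iota(x\res s_\iota)&\text{if }\iota=(i,[j]_i)\in I.\end{cases}\]
For each $F$ we get a continuous map
\[\Psi_F\colon C^F\times\mathcal X\to C^{F\otimes N},\qquad(\bar x,\chi)\mapsto\langle\psi_j^\chi(x_u):(u,j)\in F\times N\rangle.\]

We can write $C^{F\otimes N}=C^F\times H_F$, where $H_F$ has one factor $2^\omega$ for each $\iota\in I$ and each class of the relation $s_\iota\subseteq\delta(u,w)$ on $F$. The first component of $\Psi_F(\bar x,\chi)$ is $\bar x$. Comeager many $\bar x$ satisfy $x_u(i)\ne x_w(i)$ whenever $i\notin\delta(u,w)$. For such $\bar x$, the second component evaluates each $\chi_\iota$ at finitely many distinct points. Hence it is a continuous open surjection $\mathcal X\to H_F$. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, an analytic subset of $C^{F\otimes N}$ is meager if and only if its preimage under $\Psi_F$ is meager.

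Consider the maps $f\circ\psi_j^\chi$ for $j\in N\setminus\{0\}$. Since $F\otimes N^-\notin\D$ for all $F$, another application of Kuratowski--Ulam shows that they satisfy (1) for comeager many $\chi$. If $F$ is a single point, then $F\otimes N=N\in\D$. So for non-meager many $\chi$ there are non-meager many $x$ such that $\{f(\psi^\chi_j(x)):j\in N\}$ is not independent. As $\psi_0^\chi$ is the identity, this gives (2). Choose $\chi$ with both properties.
\end{proof}

\section{Sacks and splitting forcing}

\subsection{Fusion}

One construction gives properness, coordinates in which to apply the Main Lemma, and conditions consisting of generic tuples. To preserve fatness we keep part of each coordinate in reserve while shrinking the rest, an idea taken from \cite[Section 4.2]{Sch}.

\begin{lemma}\label{lem:fusion}
Let $M$ be countable and admissible, and let $C=(2^\omega)^M$. Let $\mathcal Q\subseteq\PP_M$ be closed under non-empty clopen subsets and the operations $\wedge_c$. Let $K\in\mathcal Q$, and let $\mathcal O_r$ be dense in $\mathcal Q$ for $r\ge1$. There is $K'\in\PP_M$ below $K$ such that
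\begin{enumerate}[(1)]
\item for each $r$, $K'$ is a finite union of clopen subsets, each included in a member of $\mathcal O_r$,
\item there is a homeomorphism $\vartheta\colon K'\to C$ that maps $(K')^F$ onto a clopen subset of $C^F$ for every configuration $F$.
\end{enumerate}
Suppose that $\mathcal Q$ consists of the non-empty clopen subsets of $K$, and that a comeager set $G_F\subseteq K^F$ is given for each configuration $F$ on a natural number. Then we can also ensure that
\begin{enumerate}[(1),start=3]
\item every finite tuple of points of $K'$ belongs to some $G_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compatible metric on $C$ and non-empty finite sets $M_1\subseteq M_2\subseteq\cdots$ with union $M$. Fix lattices $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ that exhaust the closed sets, with $\{i\}\in\Gamma_r$ for $i\in M_r$. For (3), fix decreasing dense open sets $O_{F,r}\subseteq K^F$ with $\bigcap_rO_{F,r}\subseteq G_F$.

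We will choose points $i_n\in M$ and closed sets $a_n\not\ni i_n$. For binary sequences $s,t$ of the same finite or infinite length, put
\[\delta(s,t)=\bigcap\{a_n:s(n)\ne t(n)\},\]
the empty intersection being $M$. This makes $2^n$ a configuration, and extending $s,t$ can only decrease $\delta(s,t)$.

\smallskip\noindent\emph{Systems and moves.}
The construction runs in rounds $r=1,2,\dots$. At each moment of round $r$ we have a level $n$, sets $a_0,\dots,a_{n-1}\in\Gamma_r$, and a \emph{system} of $\Gamma_r$-exact conditions $K_t\in\mathcal Q$, for $t\in2^n$, with
\[K_s\res\delta(s,t)=K_t\res\delta(s,t).\]
The elements of $2^n$ are the \emph{current} nodes. We start at level $0$ with a $\Gamma_1$-exact clopen subset of $K$. There are two moves.
\begin{itemize}
\item To \emph{double at $i\in M_r$}, put $i_n=i$, let $a_n$ be the largest member of $\Gamma_r$ not containing $i$, and put $K_{t^\frown0}=K_{t^\frown1}=K_t$.
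\item To \emph{shrink at $s$ along $c\in\Gamma_r$}, take a $\Gamma_{r+1}$-exact $W\in\mathcal Q$ with $W\subseteq K_s$, and replace each $K_t$ by $K_t\wedge_{c\cap\delta(s,t)}W$. If $c=M$, then $K_s$ becomes $W$, and we call the shrinking \emph{full}.
\end{itemize}
Both moves produce a system. For shrinking, this follows from Lemma~\ref{lem:pull} and the identity $\delta(s,t)\cap\delta(t,t')=\delta(s,t')\cap\delta(t,t')$. The same lemma gives two further properties of shrinking:
\begin{enumerate}
\item[($\alpha$)] if $K_t$ is $\Gamma_{r+1}$-exact, it remains so,
\item[($\beta$)] if $i\in M_r$ and $i\notin c\cap\delta(s,t)$, then $K_t(i)$ does not change.
\end{enumerate}

\smallskip\noindent\emph{Round $r$.}
Let $n_r$ be the level at the start of the round. Call a pair $(i,s)$ \emph{active} if $i\in M_r$ and $|s|\le n_r$. Let $B(i,s)$ be the union of the sets $K_t(i)$ over all current $t\supseteq s$. If $\QQ=\SP$, then when a pair first becomes active we fix $m(i,s)$ such that $B(i,s)$ is $m(i,s)$-fat. We will keep this true from then on.

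First double $r$ times at each $i\in M_r$, and let $n$ be the level reached. For each active $(i,s)$, there are now $2^r>r$ extensions of $s$ in $2^n$ that are pairwise $\sim_i$-inequivalent. Next, treat each $S\subseteq2^n$ of size at most $r$ in turn, by the two steps below. An \emph{$S$-node} is a current node extending a member of $S$.

\smallskip\noindent\emph{Step 1} (only if $\QQ=\SP$).
For each active $(i,s)$, some extension of $s$ in $2^n$ is $\sim_i$-inequivalent to all members of $S$. Choose a current node $t$ extending it, and call $t$ the \emph{reserve} of $(i,s)$. Fix $m'$ such that $K_t(i)$ is $m'$-fat.

For each $l$ with $m(i,s)\le l<m'$ and each $\varepsilon<2$, do the following. Find a current $t'\supseteq s$ and $x\in K_{t'}$ with $x(i)(l)=\varepsilon$. Double at $i$. Then shrink at $t'^\frown1$ along $\{i\}$, using a clopen neighbourhood of $x$ on which this bit is constant. By ($\beta$), at the nodes ending in $0$ the projections to all points of $M_r$ are unchanged. So the sets $B(i',s')$ of all active pairs are unchanged. At each doubling, replace every reserve by its $0$-successor.

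Once this has been done for all active pairs, arbitrary full shrinkings at $S$-nodes will leave each $B(i,s)$ $m(i,s)$-fat. Indeed, both values at each place in $[m(i,s),m')$ have been fixed at nodes extending $s$. The places $l\ge m'$ are covered by the reserve, whose projection to $i$ is unaffected, by ($\beta$).

\smallskip\noindent\emph{Step 2.}
By finitely many full shrinkings at $S$-nodes, we arrange the following.
\begin{enumerate}[(A)]
\item For each $S$-node $t$, the set $K_t$ is $\Gamma_{r+1}$-exact, has diameter at most $1/r$, and is included in a member of $\mathcal O_r$.
\item For $S$-nodes $t,t'$ and $i\in M_r\setminus\delta(t,t')$, we have $K_t(i)\cap K_{t'}(i)=\emptyset$.
\item In the situation of (3), let $\langle t_u:u<p\rangle$ be any tuple of $S$-nodes with $p\le r$, and let $F$ be the configuration it induces on $p$. Then
\[R=\{\bar x\in K^F:x_u\in K_{t_u}\text{ for all }u<p\}\subseteq O_{F,r}.\]
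\end{enumerate}
Each requirement persists once it is met, so we may handle them one at a time. Clause (A) is met by density and (P2). For (B), shrink $K_t$ so that $K_t(i)$ misses some point of the perfect set $K_{t'}(i)$. By ($\beta$), that point is still in $K_{t'}(i)$, and we can shrink $K_{t'}$ around it.

For (C), the set $R$ is open in $K^F$. It is non-empty, because we can choose the $x_u$ successively. The restrictions $x_w\res\delta(t_w,t_u)$, for $w<u$, are pairwise compatible and belong to projections of the exact set $K_{t_u}$, so they have a common extension there. Pick $\bar x\in R\cap O_{F,r}$ and shrink each $K_{t_u}$ in turn to a small neighbourhood of $x_u$. None of these moves removes any $x_w$ from $K_{t_w}$. If the neighbourhoods are small enough, we obtain (C).

This completes round $r$. By (A) for singletons $S$ and by ($\alpha$), all current conditions are now $\Gamma_{r+1}$-exact, so the next round can start.

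\smallskip\noindent\emph{The limit.}
From now on, $K_t$ denotes the last value assigned to $t$. For $\sigma\in2^\omega$, let $x_\sigma$ be the unique point of $\bigcap_nK_{\sigma\res n}$. The map $\sigma\mapsto x_\sigma$ is continuous. Let $K'$ be its range, and put $K'_s=\{x_\sigma:s\subseteq\sigma\}$. By the definition of a system and (B),
\[x_\sigma(i)=x_\tau(i)\iff i\in\delta(\sigma,\tau).\]
In particular, $\sigma\mapsto x_\sigma$ is a homeomorphism onto $K'$, and (A) gives (1).

For closed $a$, put $I(a)=\{n:i_n\in a\}$ and $I^*(a)=\{n:a\not\subseteq a_n\}$. Then $I(a)\subseteq I^*(a)$, and if $a\in\Gamma_r$ the two sets agree on $[n_r,\omega)$. Moreover,
\begin{equation}\label{eq:agree}
x_\sigma\equiv_ax_\tau\iff\sigma\res I^*(a)=\tau\res I^*(a).
\end{equation}
So the projection $K'\to K'\res a$ is a copy of the projection $2^\omega\to2^{I^*(a)}$, which gives (P1).

Let $a,b\in\Gamma_r$ and $|s|\ge n_r$. If $x_\sigma,x_\tau\in K'_s$ agree on $a\cap b$, then $\sigma$ and $\tau$ agree on $I^*(a)\cap I^*(b)$. The sequence that follows $\sigma$ on $I^*(a)$ and $\tau$ elsewhere then witnesses exactness. So $K'_s$ is $\Gamma_r$-exact, which gives (P2).

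Every non-empty open subset of $K'(i)$ includes some $K'_s(i)$. This set has more than one point, because $I(\{i\})$ is infinite. If $\QQ=\SP$, then it is the intersection of the decreasing compact sets $B(i,s)$, so it is $m(i,s)$-fat. This gives (P3).

The infinite sets $I(\{i\})$ partition $\omega$, so they identify $2^\omega$ with $C$. Let $\vartheta(x_\sigma)=\sigma$ under this identification. By \eqref{eq:agree}, the image of $(K')^F$ is cut out of $C^F$ by equations on the finitely many bits in the sets $I^*(\delta(u,w))\setminus I(\delta(u,w))$. This proves (2).

Finally, given $\sigma_0,\dots,\sigma_{p-1}$, let $F$ be the configuration $\delta(\sigma_u,\sigma_w)$ on $p$. Since $M$ is Noetherian, the nodes $\sigma_u\res n$ induce the same configuration for all large $n$. By (C), $\langle x_{\sigma_u}:u<p\rangle\in O_{F,r}$ for all large $r$. This proves (3).
\end{proof}

\subsection{Properties of the forcing}

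\begin{lemma}\label{lem:proper}
Let $X$ be admissible. Then $\PP_X$ is proper. For every name $\dot y$ for an element of $\omega^\omega$, there are densely many $K$ with a support $M$ and a continuous $f\colon K\res M\to\omega^\omega$ such that $K\Vdash\dot y=f(\dot x\res M)$. In particular, $\PP_X$ is $\omega^\omega$-bounding.
\end{lemma}

\begin{proof}
Let $N\prec H(\theta)$ be countable and contain $X$, $\dot y$ and a given condition $K$. Put $M=N\cap X$, and regard $\mathcal Q=\PP_X\cap N$ as a subset of $\PP_M$. It is closed under non-empty clopen subsets. It is also closed under $\wedge_c$, even if the closed set $c\subseteq M$ is not in $N$. To see this, note that two members of $\mathcal Q$ have a common support $M_0\in N$, and that the result depends only on $c\cap M_0$. This set belongs to $N$, because $M_0$ has only countably many closed subsets.

Apply Lemma~\ref{lem:fusion} to the sets $D\cap N$, for $D\in N$ dense, to get $K'\subseteq K$. Given a finite clopen cover of $K'$, each extension of $K'$ meets some piece in a condition. So by (1), each $D\cap N$ is predense below $K'$, and $K'$ is $N$-generic. For each $n$, (1) also gives a finite clopen cover of $K'$ whose pieces decide $\dot y\res n$. These decisions define $f$, and its range is compact.
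\end{proof}

\begin{lemma}\label{lem:split}
Let $\QQ=\SP$, let $M_0\subseteq X$ be countable, and let $i\in X$ lie outside its closure. For every continuous $f\colon(2^\omega)^{M_0}\to2^\omega$, it is forced that $\dot x(i)$ splits $f(\dot x\res M_0)$, provided the latter is an infinite subset of $\omega$.
\end{lemma}

\begin{proof}
Let $K$ force that $f(\dot x\res M_0)$ is infinite, and fix $n\in\omega$ and $\varepsilon<2$. Take a support $M\supseteq M_0\cup\{i\}$ of $K$, and let $a$ be the closure of $M_0$ in $M$. We may assume that $K$ is exact for a lattice containing $a$ and $\{i\}$. Choose $m\ge n$ such that $K(i)$ is $m$-fat. There are $x\in K$ and $l\ge m$ with $f(x\res M_0)(l)=1$. Since $i\notin a$, exactness gives $z\in K$ with $z\equiv_ax$ and $z(i)(l)=\varepsilon$. A clopen neighbourhood of $z$ in $K$ forces $f(\dot x\res M_0)(l)=1$ and $\dot x(i)(l)=\varepsilon$.
\end{proof}

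\begin{prop}\label{prop:decide}
Let $M$ be countable and admissible, $K\in\PP_M$, and $f\colon K\to2^\omega$ continuous. Let $E$ be an analytic hypergraph on $2^\omega$, and let $Y$ be analytic and $E$-independent. There are a condition $K'\subseteq K$ and a compact $Y'$ such that $Y\cup Y'$ is $E$-independent and decides $f(x)$ for every $x\in K'$.
\end{prop}

\begin{proof}
Let $E'$ consist of the non-empty finite sets $e$ such that $Y\cup e$ is not $E$-independent. It is analytic, and a set $Y'$ is $E'$-independent iff $Y\cup Y'$ is $E$-independent.

After shrinking $K$, we may assume that there is $\vartheta\colon K\to C$ as in Lemma~\ref{lem:fusion}(2). Apply Main Lemma~\ref{lem:main} to $E'$ and $f\circ\vartheta^{-1}$, obtaining $\phi_0,\dots,\phi_{n-1}$. The set in its clause (2) is analytic, so it is comeager in some non-empty clopen $U\subseteq C$. Let $K_0=\vartheta^{-1}[U]$.

Since $\vartheta$ maps $K_0^F$ onto a clopen subset of $C^F$, the sets in clause (1) of the Main Lemma pull back to comeager sets $G_F\subseteq K_0^F$. For the one-point configuration, we also intersect with the preimage of the set in clause (2). Lemma~\ref{lem:fusion}(3) gives $K'\subseteq K_0$ all of whose finite tuples lie in these sets. Then $Y'=\bigcup_{j<n}\phi_j[\vartheta[K']]$ is as required.
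\end{proof}

\section{Main results and applications}

\begin{thm}\label{thm:general}
(V=L) Let $X$ be an admissible space and $\QQ\in\{\mathbb S,\SP\}$. After forcing with $\PP_X$, every analytic hypergraph on a Polish space has a $\mathbf\Delta^1_2$ maximal independent set. For a $\Sigma^1_1(r)$ hypergraph on $2^\omega$, where $r$ is any real of the extension, there is one that is $\Delta^1_2(r)$ and a union of $\omega_1$ compact sets.
\end{thm}

\begin{proof}
We adapt the recursion of \cite[Theorem 5.1]{Sch}. It suffices to treat a lightface $\Sigma^1_1$ hypergraph $E$ on $2^\omega$. Indeed, let $U\subseteq2^\omega\times[2^\omega]^{<\omega}$ be a $\Sigma^1_1$ set such that every $\Sigma^1_1(r)$ hypergraph is a section $U_p$ with $p$ recursive in $r$. Consider the hypergraph on $2^\omega\times2^\omega\cong2^\omega$ whose edges are the sets $\{p\}\times e$ with $\emptyset\ne e\in U_p$. The $p$-th section of a maximal independent set for it is a maximal independent set for $U_p$. Other uncountable Polish spaces are handled by Borel isomorphisms, and countable ones are trivial.

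For a real $c$ coding a sequence of subtrees of $2^{<\omega}$, let $Y(c)$ be the union of their sets of branches. The relation ``$Y(c)$ decides $z$'' is $\Sigma^1_1$. Write it as $\exists w\in\omega^\omega\,R(c,z,w)$ with $R\in\Pi^0_1$.

Consider the triples $(M,K,f)$, where $M$ is an admissible space on $\omega$ or on a natural number, $K\in\PP_M$, and $f\colon K\to2^\omega$ is continuous. We code them by reals, giving $M$ by a list of its closed sets. The set of codes is $\Pi^1_1$. In fact, the descending chain condition is $\Pi^1_1$, and the other requirements, including (P1)--(P3), are arithmetical by compactness. Let $\langle(M_\xi,K_\xi,f_\xi):\xi<\omega_1\rangle$ list the codes in the order $<_L$.

Recursively, let $(T_\xi,c_\xi,K'_\xi,w_\xi)$ be the $<_L$-least tuple, again in the codes, such that
\begin{enumerate}[(i)]
\item $T_\xi$ is a subtree of $2^{<\omega}$, possibly empty, and $c_\xi$ enumerates $\{T_\eta:\eta\le\xi\}$,
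\item $Y(c_\xi)$ is $E$-independent,
\item $K'_\xi\in\PP_{M_\xi}$, $K'_\xi\subseteq K_\xi$, and $w_\xi\colon K'_\xi\to\omega^\omega$ is continuous,
\item $R(c_\xi,f_\xi(x),w_\xi(x))$ holds for all $x\in K'_\xi$.
\end{enumerate}

\begin{claim}
Such a tuple exists for every $\xi<\omega_1$.
\end{claim}

\begin{proof}
The set $\bigcup_{\eta<\xi}[T_\eta]$ is analytic and independent. Proposition~\ref{prop:decide} gives $T_\xi$ and $c_\xi$ satisfying (i) and (ii), and a condition $K^*\subseteq K_\xi$ such that
\[\forall x\in K^*\,\exists w\,R(c_\xi,f_\xi(x),w).\]
By Shoenfield absoluteness, this remains true after forcing with $\PP_{M_\xi}$. So Lemma~\ref{lem:proper} gives $K'_\xi\subseteq K^*$ and a continuous $w_\xi$ with $K'_\xi\Vdash R(c_\xi,f_\xi(\dot x),w_\xi(\dot x))$. If (iv) failed at some point, it would fail on a clopen neighbourhood, since $R$ is closed. That neighbourhood would force the opposite statement.
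\end{proof}

Clauses (i)--(iv) are $\Delta_1$ over $H(\omega_1)$, and $<_L$ is a $\Sigma_1$-good well-order. Hence the sequence is $\Sigma_1$ over $L_{\omega_1}$. In the extension, $Y=\bigcup_{\xi<\omega_1}[T_\xi]$ is therefore $\Sigma^1_2$ (see \cite[Lemma 25.25]{Jech}). It is independent by (ii) and $\Pi^1_1$ absoluteness.

Let $\dot y$ name an element of $2^\omega$, and let a condition be given. By Lemma~\ref{lem:proper}, some extension $K$, with support $M$, forces $\dot y=f(\dot x\res M)$ for a continuous $f$. The triple $(M,K\res M,f)$ is isomorphic to some $(M_\xi,K_\xi,f_\xi)$. The corresponding copy of $K'_\xi$ extends $K$. By (iv) and absoluteness, it forces that $Y(c_\xi)$ decides $\dot y$. Thus $Y$ is maximal.

Finally, $z\in Y$ iff no finite $e\subseteq Y$ satisfies $e\cup\{z\}\in E$. So $Y$ is also $\Pi^1_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:app}]
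For $\kappa=\omega_1$, use a one-point space $X$, so that the forcing has size $\omega_1$ and preserves CH. For $\kappa\ge\omega_2$, take $X$ from Lemma~\ref{lem:space}. In either case let $\QQ=\SP$. Then $\PP_X$ is proper, $\omega^\omega$-bounding and $\omega_2$-cc, so it preserves cardinals. Theorem~\ref{thm:general} provides the maximal independent sets.

By Lemma~\ref{lem:proper}, every real of the extension has the form $f(\dot x\res M)$ with $M$ countable, $f$ continuous, and both in $L$. Composing with a retraction, we may take $f$ to be defined on all of $(2^\omega)^M$. There are $\kappa^\omega=\kappa$ such pairs in $L$, so $\mathfrak c\le\kappa$.

Suppose that $\kappa\ge\omega_2$. In the extension, consider fewer than $\kappa$ infinite subsets of $\omega$, and represent each of them in this way. The closures of the sets $M$ involved have size at most $\omega_1$, so some $i\in X$ lies in none of them. By Lemma~\ref{lem:split}, $\dot x(i)$ splits all the given sets. Hence $\mathfrak r\ge\kappa$, which is also true for $\kappa=\omega_1$. It follows that $\mathfrak r=\mathfrak u=\mathfrak i=\mathfrak c=\kappa$.

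The lightface part of Theorem~\ref{thm:general} applies to the three hypergraphs of the introduction, using a $\Delta^1_1$ isomorphism between $\mathbb R$ and $2^\omega$ for Hamel bases. By \cite{BFK}, the existence of a $\Sigma^1_2$ maximal independent family implies that of a $\Pi^1_1$ one.
\end{proof}

It remains to prove Theorem~\ref{thm:d}. The idea of interlacing three branches of a superperfect tree is due to Veli\v ckovi\'c and Woodin \cite{VW}.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Let $\{x_0,x_1,x_2\}\subseteq[\omega]^\omega$ be an edge if there are $n_0<n_1<\cdots$ such that, for all $j<3$ and all $k$,
\[x_j\cap[n_k,n_{k+1})\ne\emptyset\iff k\equiv j\pmod3.\]
This hypergraph is analytic. For $x\in[\omega]^\omega$, let $\nu_x(n)$ be the least element of $x$ above $n$.

\begin{claim}
If $A$ is analytic and independent, there is an increasing $g\in\omega^\omega$ with $\nu_x\le^*g$ for all $x\in A$.
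\end{claim}

\begin{proof}
Identify sets with their increasing enumerations. Since $\nu_x(n)\le x(n+1)$, it suffices to show that $A$ is $\le^*$-bounded. Otherwise, by the theorem of Kechris and Saint Raymond \cite[21.23]{Kechris}, $A$ includes the branches of a superperfect tree. Start three branches at a common infinitely splitting node, and let $n_0$ exceed its entries. At step $k$, extend branch $k\bmod3$ to a longer infinitely splitting node whose new entries are at least $n_k$, and let $n_{k+1}$ exceed them. The three resulting branches form an edge.
\end{proof}

Let $Y=\bigcup_{\alpha<\lambda}A_\alpha$ be maximal independent with each $A_\alpha$ analytic, and choose $g_\alpha$ for $A_\alpha$ by the claim. Let $\mathcal G$ be the set of finite compositions of the $g_\alpha$.

Each $x\notin Y$ forms an edge with some $y,z\in Y$. For large $n$, the numbers $\nu_y(n)$ and $\nu_y(\nu_z(\nu_y(n)))$ are elements of $y$ with an element of $z$ between them. So they lie in different intervals $[n_k,n_{k+1})$, and there is also an element of $x$ between them. Thus $\nu_x\le^*\nu_y\circ\nu_z\circ\nu_y$. It follows that for every $x\in[\omega]^\omega$, the function $\nu_x$ is eventually dominated by a member of $\mathcal G$, and hence so is $\nu_x\circ\nu_x$.

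If $f$ is increasing, $f(n)>n$ for all $n$, and $x=\{f^k(0):k\in\omega\}$, then $f\le\nu_x\circ\nu_x$. Therefore $\mathcal G$ is a dominating family, and $\lambda\ge\mathfrak d$. The last assertion of the theorem follows because every $\mathbf\Sigma^1_2$ set is a union of $\omega_1$ Borel sets.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:d} determine which values of $\mathfrak d$ and $\mathfrak c$ are compatible with $\mathbf\Delta^1_2$ maximal independent sets for all analytic hypergraphs. The first must be $\omega_1$, and the second can be any cardinal of uncountable cofinality.

The two main lemmas of \cite{Sch} correspond to two kinds of spaces in Section 3: finite discrete spaces, and countable ordinals whose closed sets are the initial segments. Theorem~\ref{thm:general} includes Schilhan's result for finite products. It does not reprove his result for iterations, because we assumed that the index space is $T_1$. That assumption lets us check fatness on single coordinates instead of on fibres.

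The hypergraph of Theorem~\ref{thm:d} needs edges of size three, since graphs have $\mathbf\Delta^1_2$ maximal independent sets after adding one Miller real to $L$ \cite{ST}. This leaves the following part of Schilhan's question untouched.

\begin{quest}
Is $\mathfrak d>\omega_1$ consistent with every analytic graph having a $\mathbf\Delta^1_2$ maximal independent set? Does this hold in the Miller model over $L$?
\end{quest}

The Noetherian condition was used both in Proposition~\ref{prop:block} and in the fusion. We do not know to what extent such a structure is necessary.

\begin{quest}
Suppose that every analytic hypergraph has a $\mathbf\Delta^1_2$ maximal independent set. Must the constructibility degrees of reals be well-founded above some real?
\end{quest}

\end{document}
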